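\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathcal{F}}
\newcommand\HH{\mathcal{H}}
\newcommand\M{\mathcal{M}}
\newcommand\RR{\mathcal{R}}
\newcommand\A{\mathcal{A}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\rank{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}{\Large\bf
Spectral multiplicity of the particle density and rigidity of determinantal point processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}

\noindent
A determinantal point process $\mu$ with a Hermitian or $J$-Hermitian kernel is the vacuum distribution of the particle density $\rho$ in a quasi-free representation of the canonical anticommutation relations (CAR). This fact describes $\rho$ only on the cyclic subspace of the vacuum. We find the spectral type and the spectral multiplicity of $\rho$ on the whole representation space. The multiplicity is constant and equals $2^d$, where $d+1$ is the largest number of values that the charge of a bounded region can take when the configuration outside the region is known. Thus, the spectrum is simple if and only if $\mu$ is rigid in the sense of Ghosh and Peres. For a pure state, the multiplicity is $1$ or $\infty$, and $L^2(\mu)$ is the whole neutral sector of the Fock space if and only if $\mu$ is rigid and tolerant. This gives an exact criterion for the cyclicity hypothesis of nonrelativistic current algebra, and shows that the hypothesis can fail for spinless fermions. For the free Fermi gas at positive temperature, we prove that $\rho$ has infinite multiplicity but generates a maximal abelian subalgebra of the Araki--Wyss factor. Finally, we prove that every locally trace-class, totally positive projection on the line yields a rigid process, hence a simple spectrum.

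}

\section{Introduction}

Consider a space $X$ with a reference measure $\sigma$, and set $\HH:=L^2(X,\sigma)$. An operator $\mathbf 0\le K\le\mathbf 1$ in $\HH$ determines a gauge-invariant quasi-free representation of the CAR. It acts in a Hilbert space $\F$ with a cyclic vector $\Omega$, the vacuum. If $K$ is locally trace-class, the particle density of this representation is a family of commuting self-adjoint operators $\rho(\Delta)$. Their joint distribution in the vacuum is the determinantal point process with the correlation operator $K$, see \cite{L,LM}.

Alshehri and Lytvynov \cite{AL} extended this to $J$-Hermitian kernels. They split $X$ into parts $X_1$ and $X_2$ and interchanged creation and annihilation on $X_2$. The vacuum distribution $\mu$ of the resulting density is determinantal with the correlation operator
$$\widehat K=KP_{X_1}+(\mathbf 1-K)P_{X_2},$$
where $P_Y$ denotes multiplication by the indicator $\chi_Y$. We work in their setting and allow $X_2=\varnothing$.

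These results identify $L^2(\mu)$ with the subspace $\mathfrak F\subset\F$ that the operators $\rho(\Delta)$ generate from $\Omega$. They do not say which subspace this is, or how $\rho$ acts on the rest of $\F$. The space $\F$ is the orthogonal sum of the eigenspaces $\F_k$ ($k\in\Z$) of the charge operator, and $\mathfrak F$ lies in the {\it neutral sector\/} $\F_0$. So there are two basic questions. Is the spectrum of $\rho$ simple, that is, do the positions of the particles form a complete set of commuting observables? And is $\mathfrak F=\F_0$?

For a projection $K$, the equality $\mathfrak F=\F_0$ is a determinantal counterpart of the Wiener--It\^o chaos decomposition:
\begin{equation}\label{chaos}
L^2(\mu)\cong\bigoplus_{n=0}^\infty(\mathcal CK\HH)^{\wedge n}\otimes\big((\mathbf 1-K)\HH\big)^{\wedge n},
\end{equation}
where $\mathcal C$ is complex conjugation. It is also the cyclicity hypothesis of nonrelativistic current algebra, under which the currents act in $L^2(\mu)$. As recounted in \cite[Section~1]{L}, this hypothesis was believed to hold for all spinless systems without parastatistics, and its validity for the free Fermi gas was left open in the work of Menikoff \cite{M}.

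We answer both questions in terms of $\mu$. The {\it charge\/} of a finite configuration $\eta$ is
$$q(\eta):=|\eta\cap X_1|-|\eta\cap X_2|.$$
Let $\gamma$ be distributed according to $\mu$, and let $\Lambda\subset X$ be pre-compact. Denote by $I_\Lambda(\zeta)$ the set of values that $q(\gamma\cap\Lambda)$ takes with positive probability, given $\gamma\setminus\Lambda=\zeta$. Set
\begin{equation}\label{defd}
d_\Lambda(\zeta):=|I_\Lambda(\zeta)|-1,\qquad d(\mu):=\sup_\Lambda\,\operatorname*{ess\,sup}_\zeta\, d_\Lambda(\zeta).
\end{equation}
The process $\mu$ is {\it rigid\/} if $d(\mu)=0$. For $X_2=\varnothing$, this is the number rigidity of Ghosh and Peres \cite{GP}. In general, it is the balanced rigidity of Bufetov and Qiu \cite{BQ}. Roughly speaking, a rigid process is {\it tolerant\/} if the outside configuration fixes nothing but the charge, see Definition~\ref{tol}. Let $\nu$ be the measure class obtained from $\mu$ by resampling the configuration in bounded sets, see formula \eqref{nu}.

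\vspace{2mm}

\noindent{\bf Main result.} {\it {\rm(i)} The particle density has spectral type $\nu$ and constant spectral multiplicity $2^{d(\mu)}$ in $\F$. The number $d(\mu)$ is either $\rank(K-K^2)$ or $\infty$. In particular, the spectrum is simple if and only if $\mu$ is rigid.

{\rm(ii)} Let $K$ be a projection. If $\mu$ is not rigid, then $\rho$ has spectral type $\nu$ and infinite multiplicity in every sector $\F_k$. The equality $\mathfrak F=\F_0$ holds if and only if $\mu$ is rigid and tolerant.

{\rm(iii)} Let $X_2=\varnothing$, $\|K\|<1$ and $\ker K=\{0\}$. Then $\rho$ generates a maximal abelian subalgebra of the von Neumann algebra of the representation.

{\rm(iv)} Let $X$ be an interval, let $X_2=\varnothing$, and let $K$ be a strong limit of projections onto spans of Chebyshev systems. Then $\mu$ is rigid and the spectrum of $\rho$ is simple.}

\vspace{2mm}

By (i), the unitary equivalence class of the particle density depends on $\mu$ only, although $\mu$ does not determine $K$. Let us list some other consequences.

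The sine process is rigid and tolerant \cite{G,B2}, and so is the Ginibre process \cite{GP}. Hence \eqref{chaos} holds for both. The Whittaker processes studied in \cite{BQ} are rigid, so their particle densities have simple spectrum. The process with the Bergman kernel of the unit disc \cite{PV} is not rigid \cite{HS}. It comes from a pure state of spinless fermions, a filled Landau level of the hyperbolic plane, and the cyclicity hypothesis fails for it with infinite multiplicity.

For the free Fermi gas in $\R^n$, the hypothesis holds at zero temperature if $n=1$, and fails at every positive temperature for all $n$. We do not settle the case of zero temperature and $n\ge2$, which includes Menikoff's original example. There our result shows that the multiplicity is $1$ or $\infty$, according to whether the process is number rigid or not.

The closest earlier work is the following. On a discrete ordered set, Olshanski \cite{O} realized the neutral sector in $L^2(\mu)$ for orthogonal polynomial ensembles and some of their limits. Ghosh and Krishnapur \cite{GKr} showed that a rigid process with a Hermitian kernel must come from a projection; this is also contained in (i). Bufetov, Qiu and Shamov \cite{BQS} proved, by a martingale argument, that the conditional measures of a process with a Hermitian kernel are determinantal. Our Proposition~\ref{gauss} lifts their theorem from measures to states, and we borrow their use of martingales. Rigidity on the line was proved in \cite{G,B1,BS} from the explicit form of the kernels. Part (iv) uses no such form. It rests on a crossing inequality, Proposition~\ref{cross}, and on the variance criterion of \cite{GP}.

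Section~\ref{prel} fixes the notation and recalls the local structure of the representation. In Section~\ref{cond}, we condition the vacuum state on the configuration outside a bounded set. Parts (i) and (ii) of the main result are proved in Section~\ref{mult}, part (iii) in Section~\ref{temp}, and part (iv) in Section~\ref{tp}. The crossing inequality is proved in Section~\ref{last}.

\section{Preliminaries}\label{prel}

\subsection{Configurations}

Throughout, $X$ is a locally compact Polish space, $\sigma$ is a Radon measure, possibly with atoms, and $X=X_1\sqcup X_2$ is a Borel partition. We write $\mathcal B_0(X)$ for the family of pre-compact Borel sets. An {\it exhaustion\/} is an increasing sequence $(\Lambda_k)$ in $\mathcal B_0(X)$ such that every compact set lies in some $\Lambda_k$.

For a Borel set $Y$, let $\Gamma_Y$ be the space of locally finite subsets of $X$ that lie in $Y$. We write $\gamma_Y:=\gamma\cap Y$, and we denote by $\mu_Y$ the law of $\gamma_Y$ under a point process $\mu$. For $\Lambda\in\mathcal B_0(X)$, we identify $\Gamma_X$ with $\Gamma_\Lambda\times\Gamma_{\Lambda^c}$. Let $\lambda$ be the finite measure on $\Gamma_\Lambda$ whose $n$-point part is the image of $\frac1{n!}\sigma^{\otimes n}$, restricted to tuples of distinct points. We fix an exhaustion and set
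\begin{equation}\label{nu}
\nu_\Lambda:=e^{-\sigma(\Lambda)}\lambda\otimes\mu_{\Lambda^c},\qquad \nu:=\sum_{k=1}^\infty2^{-k}\nu_{\Lambda_k}.
\end{equation}
If $\sigma$ has no atoms, $\nu_\Lambda$ is obtained from $\mu$ by replacing $\gamma_\Lambda$ with an independent Poisson configuration.

\begin{definition}\label{tol}
A rigid process $\mu$ is {\it tolerant\/} if the following holds for all $\Lambda$ from some exhaustion and $\mu_{\Lambda^c}$-a.a.\ $\zeta$. The conditional law of $\gamma_\Lambda$ given $\gamma_{\Lambda^c}=\zeta$ is equivalent to the restriction of $\lambda$ to $\{\eta\mid q(\eta)\in I_\Lambda(\zeta)\}$.
\end{definition}

\subsection{Quasi-free representations}

Scalar products are linear in the first argument. We fix $\mathbf 0\le K\le\mathbf 1$ and always assume, as in \cite{AL}, that
\begin{equation}\label{loc}
\Tr(P_{\Lambda\cap X_1}KP_{\Lambda\cap X_1})+\Tr\big(P_{\Lambda\cap X_2}(\mathbf 1-K)P_{\Lambda\cap X_2}\big)<\infty,\quad\Lambda\in\mathcal B_0(X).
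\end{equation}
Let $a_1^\pm$, $a_2^\pm$ be the creation and annihilation operators of the two summands in the antisymmetric Fock space $\mathcal{AF}(\HH\oplus\HH)$, and let $\Omega$ be its vacuum. With $K_1:=\sqrt K$ and $K_2:=\sqrt{\mathbf 1-K}$, the Araki--Wyss operators \cite{AW} are
$$\A^+(\varphi):=a_2^+(K_2\varphi)+a_1^-(\mathcal CK_1\varphi),\qquad\A^-(\varphi):=\A^+(\varphi)^*.$$
We restrict them to the cyclic subspace of $\Omega$, which is
$$\F=\mathcal{AF}\big(\mathcal C\,\overline{K_1\HH}\oplus\overline{K_2\HH}\big).$$
Let $\M$ be the von Neumann algebra that they generate in $\F$, and let $\tau(a):=(a\Omega,\Omega)$. By \cite{PS}, $\M$ is a factor. If $K$ is a projection, then $\M$ is the algebra $\mathcal L(\F)$ of all bounded operators.

For brevity, we call a state $\omega$ {\it Gaussian\/} if it is gauge-invariant quasi-free with respect to $\A^\pm$, that is,
\begin{equation}\label{wick}
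\omega\big(\A^+(\varphi_m)\dotsm\A^+(\varphi_1)\A^-(\psi_1)\dotsm\A^-(\psi_n)\big)=\delta_{m,n}\det\big[(T\varphi_i,\psi_j)\big]
\end{equation}
for some operator $\mathbf 0\le T\le\mathbf 1$, the {\it symbol\/} of $\omega$. By Wick's theorem, it is equivalent to require the analogous formula with $\A^+$ and $\A^-$ interchanged and $\mathbf 1-T$ in place of $T$. The state $\tau$ is Gaussian with symbol $K$.

The {\it charge operator\/} is $Q:=d\Gamma(-\mathbf 1\oplus\mathbf 1)$, and $\F_k:=\ker(Q-k)$. The operators $\A^\pm(\varphi)$ map $\F_k$ into $\F_{k\pm1}$.

We will also need some operators from the commutant $\M'$. For $g$ in the closure of $(K-K^2)\HH$, set
\begin{equation}\label{anc}
b^+(g):=a_2^+(K_1g)-a_1^-(\mathcal CK_2g),\qquad B^+(g):=b^+(g)(-1)^Q,
\end{equation}
and let $b^-(g)$, $B^-(g)$ be the adjoints. The operators $b^\pm(g)$ preserve $\F$, satisfy the CAR, and anticommute with all $\A^\pm(\varphi)$. Hence the operators $B^\pm(g)$ satisfy the CAR and belong to $\M'$.

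\subsection{The particle density}

The particle-hole transformation of \cite{AL} replaces $\A^\pm$ with
$$A^+(\varphi):=\A^+(P_{X_1}\varphi)+\A^-(P_{X_2}\mathcal C\varphi),\qquad A^-(\varphi):=A^+(\varphi)^*.$$
For $\Lambda\in\mathcal B_0(X)$, let $\M_\Lambda$ be the von Neumann algebra generated by $A^\pm(\varphi)$, or equivalently by $\A^\pm(\varphi)$, with $\varphi\in L^2(\Lambda,\sigma)$. The algebras $\M_\Lambda$ together generate $\M$.

Let $(e_i)$ be an orthonormal basis of $L^2(\Lambda,\sigma)$. By \eqref{loc}, the closed quadratic form $\sum_i\|A^-(e_i)\Psi\|^2$ is finite at $\Omega$. By the CAR, it is then finite on all vectors $a\Omega$, where $a$ is a polynomial in the fields. We denote its self-adjoint operator by $\rho(\Lambda)$. Expanding $\sum_iA^+(e_i)A^-(e_i)$ in terms of $a_1^\pm$ and $a_2^\pm$ shows that, on finite-particle vectors, $\rho(\Lambda)$ is the operator of \cite[Definition~3.2]{AL}.

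A representation of the CAR with a densely defined number operator is a multiple of the Fock representation \cite[Theorem~5.2.14]{BR}. Therefore,
\begin{equation}\label{fact}
\F\cong\mathcal G_\Lambda\otimes\F^\Lambda,\qquad\mathcal G_\Lambda:=L^2(\Gamma_\Lambda,\lambda),\quad\F^\Lambda:=\ker\rho(\Lambda).
\end{equation}
Here, for $\Psi\in\F^\Lambda$, the vector $A^+(\varphi_1)\dotsm A^+(\varphi_n)\Psi$ corresponds to $\det[\varphi_i(x_j)]\otimes\Psi$, the points $x_j$ being listed according to a fixed Borel order on $X$. Under \eqref{fact},
\begin{equation}\label{fact2}
\M_\Lambda=\mathcal L(\mathcal G_\Lambda)\otimes\mathbf 1,\qquad Q=q\otimes\mathbf 1+\mathbf 1\otimes Q|_{\F^\Lambda},
\end{equation}
where $q$ denotes multiplication by $q(\eta)$. For $\Delta\subset\Lambda$, the operator $\rho(\Delta)$ is multiplication by $|\eta\cap\Delta|$.

By Kolmogorov's theorem, the operators $\rho(\Delta)$ have a joint projection-valued measure on $\Gamma_X$. We write $F(\rho)$ for the operator that corresponds to a Borel function $F$. By \cite[Theorem~5.2]{AL} and \cite{LM},
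$$\tau(F(\rho))=\int F\,d\mu,$$
where $\mu$ is the determinantal process with the correlation operator $\widehat K$. (For bosons, this local way of defining the position distribution goes back to \cite{FF}.)

Let $\RR_Y\subset\M$ be the algebra of operators $F(\rho)$ with $F$ a bounded function of $\gamma_Y$. Set $\RR:=\RR_X$ and $\mathfrak F:=\overline{\RR\Omega}\cong L^2(\mu)$. By the CAR, $\RR_{\Lambda^c}$ commutes with $\M_\Lambda$, so it acts on the second factor in \eqref{fact}.

We use the standard theory of direct integrals \cite[Part~II]{D}. The space $\F$ is a direct integral of non-zero Hilbert spaces $\F(\gamma)$ over $\Gamma_X$, in which $\RR$ is the diagonal algebra. The class of the underlying measure is the {\it spectral type}, and $m(\gamma):=\dim\F(\gamma)$ is the {\it multiplicity}. These two objects determine $\rho$ up to unitary equivalence. The spectrum is {\it simple\/} if $m=1$, equivalently, if $\RR'=\RR$.

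\section{Conditional states}\label{cond}

Fix $\Lambda\in\mathcal B_0(X)$ and a Borel set $Y\subset\Lambda^c$. For a Borel set $E\subset\Gamma_Y$, the functional $a\mapsto\tau(a\,\chi_{\{\gamma_Y\in E\}}(\rho))$ on $\M_\Lambda$ is given by a positive operator in $\mathcal G_\Lambda$ with trace $\mu_Y(E)$. The trace class is a separable dual space, so the Radon--Nikodym theorem applies. It yields density matrices $D^Y(\zeta)$ in $\mathcal G_\Lambda$ such that
\begin{equation}\label{defD}
\tau\big(aF(\rho)\big)=\int_{\Gamma_Y}F(\zeta)\Tr\big(aD^Y(\zeta)\big)\,\mu_Y(d\zeta),\quad a\in\M_\Lambda,\ F(\rho)\in\RR_Y.
\end{equation}
We write $D_\Lambda:=D^{\Lambda^c}$, and we denote by $\mathcal E_\Lambda(\zeta)$ the closure of the range of $D_\Lambda(\zeta)$. Taking $a\in\RR_\Lambda$ in \eqref{defD}, we get
\begin{equation}\label{condlaw}
\mu(\gamma_\Lambda\in E\mid\gamma_{\Lambda^c}=\zeta)=\Tr\big(\chi_ED_\Lambda(\zeta)\big).
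\end{equation}

In general, the rank of a density matrix cannot be read off from its diagonal. The two propositions below show that here it can.

\begin{proposition}\label{gauss}
For a.a.\ $\zeta$, the matrix $D_\Lambda(\zeta)$ defines a Gaussian state on $\M_\Lambda$.
\end{proposition}

\begin{proposition}\label{rank}
For a.a.\ $\zeta$, the matrix $D_\Lambda(\zeta)$ commutes with $q$, and
$$\dim\mathcal E_\Lambda(\zeta)=2^{d_\Lambda(\zeta)}.$$
The spectrum of $q$ in $\mathcal E_\Lambda(\zeta)$ is $I_\Lambda(\zeta)$, and it is an interval of integers. Each eigenvalue that is not an endpoint of this interval has multiplicity at least $d_\Lambda(\zeta)$.
\end{proposition}

We start with a lemma whose finite-dimensional version is familiar in fermionic linear optics, see e.g.\ \cite{Br}. Let $\mathfrak G\subset\F$ consist of $0$ and of all $\Psi\ne0$ for which the state $a\mapsto(a\Psi,\Psi)/\|\Psi\|^2$ is Gaussian. For $Y\in\mathcal B_0(X)$, let $V_Y$ be the projection onto $\F^Y$.

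\begin{lemma}\label{cone}
The set $\mathfrak G$ is closed. It is invariant under scalar multiplication, under all $\A^\pm(\varphi)$, and under all $V_Y$.
\end{lemma}

\begin{proof}
Condition \eqref{wick} expresses each moment as a polynomial in the two-point function. Hence it is preserved under limits, and $\mathfrak G$ is closed.

Let $\Psi$ be Gaussian with symbol $T$, and let $\A^-(f)\Psi\ne0$. By \eqref{wick}, a normally ordered moment of the latter vector vanishes if $m\ne n$. For $m=n$, it equals $(Tf,f)^{-1}$ times the determinant in \eqref{wick}, bordered by one row and one column for $f$. By the Schur complement formula, this is
$$\det\left[(T\varphi_i,\psi_j)-\frac{(T\varphi_i,f)(Tf,\psi_j)}{(Tf,f)}\right].$$
So $\A^-(f)\Psi\in\mathfrak G$. The same calculation with anti-normally ordered moments gives $\A^+(f)\Psi\in\mathfrak G$.

Choose an orthonormal basis $(e_i)$ of $L^2(Y,\sigma)$ with each $e_i$ supported in $X_1$ or in $X_2$. Then every $A^\pm(e_i)$ is one of the operators $\A^+(f)$, $\A^-(f)$. The projection $V_Y$ is the strong limit of $\prod_{i\le N}A^-(e_i)A^+(e_i)$, so it preserves $\mathfrak G$.
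\end{proof}

\begin{proof}[Proof of Proposition~\ref{gauss}]
{\it Step 1.} Let $Y\subset\Lambda^c$ be pre-compact. Apply \eqref{fact} with $Y$ in place of $\Lambda$. Then $\Omega$ becomes an $\F^Y$-valued function $\Omega^Y$ on $\Gamma_Y$. Let $\Omega^Y_n$ be its $n$-point component, extended antisymmetrically to $Y^n$. For Borel sets $\Delta_i\subset Y$,
\begin{equation}\label{comp}
\int_{\Delta_1\times\dots\times\Delta_n}\Omega^Y_n\,d\sigma^{\otimes n}=V_YA^-(\chi_{\Delta_n})\dotsm A^-(\chi_{\Delta_1})\Omega.
\end{equation}
Take a refining sequence of finite partitions of $Y$ that generates the Borel $\sigma$-algebra, with each cell contained in $X_1$ or in $X_2$. By \eqref{comp} and Lemma~\ref{cone}, the average of $\Omega_n^Y$ over any product of cells lies in $\mathfrak G$. These averages form a martingale that converges to $\Omega^Y_n$ almost everywhere. Hence $\Omega^Y(\zeta)\in\mathfrak G$ for $\lambda$-a.a.\ $\zeta$.

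{\it Step 2.} Let $a$ be a monomial in the fields over $\Lambda$, and let $F(\rho)\in\RR_Y$. Then
$$\tau\big(aF(\rho)\big)=\int_{\Gamma_Y}F(\zeta)\big(a\Omega^Y(\zeta),\Omega^Y(\zeta)\big)\,\lambda(d\zeta).$$
Indeed, a monomial of even degree commutes with $\M_Y$ and so acts on the factor $\F^Y$. For a monomial of odd degree, the left-hand side vanishes since $F(\rho)\Omega\in\F_0$, and the right-hand side vanishes by Step~1. Let the test functions in $a$ run through a countable dense set, and compare with \eqref{defD}. We see that, for $\mu_Y$-a.a.\ $\zeta$, the state $D^Y(\zeta)$ is the restriction to $\M_\Lambda$ of the state of the vector $\Omega^Y(\zeta)$. So it is Gaussian.

{\it Step 3.} Let $Y_k:=\Lambda_k\setminus\Lambda$. By \eqref{defD}, $D^{Y_k}(\gamma_{Y_k})$ is the conditional expectation of $D_\Lambda(\gamma_{\Lambda^c})$ given $\gamma_{Y_k}$. By the martingale convergence theorem for Bochner integrable functions, it converges to $D_\Lambda(\gamma_{\Lambda^c})$ in the trace norm, $\mu$-a.s. Condition \eqref{wick} passes to the limit.
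\end{proof}

\begin{proof}[Proof of Proposition~\ref{rank}]
We use the operator form of the Bernoulli decomposition of \cite{HKPV}. Let $T$ be the symbol of $D:=D_\Lambda(\zeta)$, an operator in $L^2(\Lambda,\sigma)$. The conditional expectation of $|\gamma_\Lambda|$ is a.s.\ finite, so $T$ satisfies \eqref{loc} in place of $K$. Since $T-T^2\le T$ and $T-T^2\le\mathbf 1-T$, we get $\Tr(T-T^2)<\infty$. Hence $T$ has an orthonormal basis of eigenvectors $f_j$, and its eigenvalues satisfy $\sum_jt_j(1-t_j)<\infty$. Call an index $j$ {\it free\/} if $0<t_j<1$, and let $d$ be the number of free indices.

The projections $n_j:=\A^+(f_j)\A^-(f_j)$ commute. By \eqref{wick}, in the state $D$ they are independent Bernoulli variables with means $t_j$. Their joint law $p$ is purely atomic. Its atoms are the sequences $\epsilon$ that differ from $(\chi_{\{t_j>1/2\}})_j$ at finitely many free indices and nowhere else.

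For each atom $\epsilon$, there is a unit vector $\psi_\epsilon\in\mathcal G_\Lambda$ with $n_j\psi_\epsilon=\epsilon_j\psi_\epsilon$ for all $j$. These equations determine the state of $\psi_\epsilon$ on the CAR algebra. Since this algebra acts irreducibly in $\mathcal G_\Lambda$, they determine $\psi_\epsilon$ up to a phase. Moreover,
$$D=\sum_\epsilon p(\epsilon)\,(\,\cdot\,,\psi_\epsilon)\psi_\epsilon.$$
Indeed, the two states agree on products of the $n_j$, and both vanish on all other normally ordered monomials in $\A^\pm(f_j)$. Thus, the vectors $\psi_\epsilon$ form an orthonormal basis of $\mathcal E_\Lambda(\zeta)$, and there are $2^d$ of them.

By \eqref{fact2}, $\A^+(f_j)$ raises $q$ by one. So $q$ commutes with each $n_j$, and each $\psi_\epsilon$ is an eigenvector of $q$. Changing a free $\epsilon_j$ from $0$ to $1$ raises the eigenvalue by one. Hence the eigenvalues fill an interval of $d+1$ integers. By \eqref{condlaw}, this interval is $I_\Lambda(\zeta)$, so $d=d_\Lambda(\zeta)$.

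If the eigenvalue of $\psi_\epsilon$ is not an endpoint, then $\epsilon$ has $u\ge1$ free ones and $v\ge1$ free zeros, with $u+v=d$. Exchanging a free one with a free zero preserves the eigenvalue. So its multiplicity is at least $1+uv\ge d$.
\end{proof}

\section{The spectral multiplicity of the particle density}\label{mult}

For $\Lambda\in\mathcal B_0(X)$, let $\mathcal N_\Lambda$ be the closed linear span of $\M_\Lambda\RR_{\Lambda^c}\Omega$. This subspace reduces $\RR$ and $Q$, and it is also the closed span of $\M_\Lambda\RR\Omega$. Hence the subspaces $\mathcal N_\Lambda$ increase with $\Lambda$, and their union along any exhaustion is dense in $\F$.

\begin{lemma}\label{model}
There is a unitary operator
$$\mathcal N_\Lambda\cong\int^\oplus_{\Gamma_\Lambda\times\Gamma_{\Lambda^c}}\mathcal E_\Lambda(\zeta)^*\,\lambda(d\eta)\,\mu_{\Lambda^c}(d\zeta)$$
under which $F(\rho)$ is multiplication by $F(\eta\cup\zeta)$. In the fibre over $(\eta,\zeta)$, the operator $Q$ acts as $q(\eta)$ minus the transpose of $q|_{\mathcal E_\Lambda(\zeta)}$.
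\end{lemma}

\begin{proof}
For $a\in\M_\Lambda$ and $F(\rho)\in\RR_{\Lambda^c}$, map $aF(\rho)\Omega$ to the function
$$\zeta\mapsto F(\zeta)\,aD_\Lambda(\zeta)^{1/2}.$$
Its values are Hilbert--Schmidt operators from $\mathcal E_\Lambda(\zeta)$ to $\mathcal G_\Lambda$, that is, elements of $\mathcal G_\Lambda\otimes\mathcal E_\Lambda(\zeta)^*$. By \eqref{defD}, this map extends to an isometry of $\mathcal N_\Lambda$ into the direct integral of these spaces over $\mu_{\Lambda^c}$.

Suppose a section $S(\zeta)$ is orthogonal to the range. Letting $a$ run through a system of matrix units, we get $S(\zeta)D_\Lambda(\zeta)^{1/2}=0$ a.e., so $S=0$. Thus, the isometry is onto. Since $\mathcal G_\Lambda=L^2(\Gamma_\Lambda,\lambda)$, we obtain the stated decomposition.

Finally, $e^{i\theta Q}aF(\rho)\Omega=e^{i\theta q}ae^{-i\theta q}F(\rho)\Omega$, and $q$ commutes with $D_\Lambda(\zeta)$. So $e^{i\theta Q}$ acts as $S\mapsto e^{i\theta q}Se^{-i\theta q}$.
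\end{proof}

\begin{theorem}\label{main}
The particle density has spectral type $\nu$ and constant multiplicity $2^{d(\mu)}$. In particular, its spectrum is simple if and only if $\mu$ is rigid.
\end{theorem}

\begin{proof}
By Lemma~\ref{model} and Proposition~\ref{rank}, in $\mathcal N_\Lambda$ the spectral type is $\nu_\Lambda$ and the multiplicity is $2^{d_\Lambda(\gamma_{\Lambda^c})}$. Each $\mathcal N_\Lambda$ is a direct integral of subspaces $\mathcal N_\Lambda(\gamma)\subset\F(\gamma)$. For a.a.\ $\gamma$, the subspaces $\mathcal N_{\Lambda_k}(\gamma)$ increase to a dense subspace of $\F(\gamma)$. Hence the spectral type in $\F$ is $\nu$, and
$$\operatorname*{ess\,sup}_\gamma m(\gamma)=\sup_\Lambda\,\operatorname*{ess\,sup}_\zeta2^{d_\Lambda(\zeta)}=2^{d(\mu)}.$$

It remains to show that $m$ is constant. Decompose $\F^\Lambda$ into a direct integral with respect to $\RR_{\Lambda^c}$, and take the tensor product with $L^2(\Gamma_\Lambda,\lambda)$. By \eqref{fact}, we obtain a decomposition of $\F$ whose fibre at $\gamma$ depends only on $\gamma_{\Lambda^c}$. So $m$ is $\nu$-a.e.\ equal to a function of $\gamma_{\Lambda^c}$. Therefore, each projection $\chi_{\{m=j\}}(\rho)$ commutes with every $\M_\Lambda$ and lies in the centre of $\M$. Since $\M$ is a factor, this projection is $\mathbf 0$ or $\mathbf 1$.
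\end{proof}

\begin{theorem}\label{dich}
Let $K$ be a projection, and assume that $\mu$ is not rigid. Then there is a unitary operator
$$\F\cong L^2(\Gamma_X,\nu)\otimes\ell^2(\Z)\otimes\ell^2(\mathbb N)$$
under which $F(\rho)$ is multiplication by $F$ in the first factor, and $Q$ is multiplication by $k\in\Z$ in the second one. In particular, $d(\mu)=\infty$.
\end{theorem}

\begin{proof}
The operator $Q$ commutes with $\RR$, so it is a direct integral of operators $Q(\gamma)$. Let $\Sigma(\gamma)\subset\Z$ be the spectrum of $Q(\gamma)$. If $\mathcal N_\Lambda(\gamma)\ne\{0\}$, then by Lemma~\ref{model} the spectrum of $Q(\gamma)$ in this subspace is the interval
\begin{equation}\label{int}
q(\gamma_\Lambda)-I_\Lambda(\gamma_{\Lambda^c}).
\end{equation}
Along the exhaustion, these intervals increase to $\Sigma(\gamma)$. So $\Sigma(\gamma)$ is a non-empty interval. We claim that $\Sigma(\gamma)=\Z$ for $\nu$-a.a.\ $\gamma$.

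Consider again the decomposition from the second part of the previous proof. By \eqref{fact2}, the operator $Q(\gamma)-q(\gamma_\Lambda)$ depends only on $\gamma_{\Lambda^c}$. Hence so does the event that $\Sigma(\gamma)$ is bounded below. As before, this event or its complement is $\nu$-null.

Suppose that $\Sigma(\gamma)$ is a.e.\ bounded below. Then $Q(\gamma)-\min\Sigma(\gamma)$ depends only on $\gamma_{\Lambda^c}$. So the operator $Q-(\min\Sigma)(\rho)$ acts on the second factor in \eqref{fact}, for every $\Lambda$. It therefore commutes with $\M=\mathcal L(\F)$ and is a scalar. Then $\Sigma(\gamma)$ is a single point, and by \eqref{int} the process $\mu$ is rigid. This is a contradiction. In the same way, $\Sigma(\gamma)$ is not bounded above, and the claim follows.

Fix $k\in\Z$. For a.a.\ $\gamma$, the intervals \eqref{int} increase to $\Z$. So eventually they contain $k$ as an interior point, and $d_\Lambda(\gamma_{\Lambda^c})\to\infty$. By Proposition~\ref{rank}, $k$ is an eigenvalue of $Q(\gamma)$ of infinite multiplicity. Thus, in each $\F_k$, the particle density has spectral type $\nu$ and multiplicity $\infty$.
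\end{proof}

\begin{corollary}\label{values}
For every $K$, the number $d(\mu)$ is either $r:=\rank(K-K^2)$ or $\infty$.
\end{corollary}

\begin{proof}
The operators $B^\pm(g)$ from \eqref{anc} commute with $\RR$. So almost every fibre $\F(\gamma)$ carries a representation of the CAR over a space of dimension $r$. If $r=\infty$, this forces $m=\infty$.

Let $r<\infty$, and let $K'$ be the projection onto $\ker(\mathbf 1-K)$. It differs from $K$ by an operator of rank $r$, so it satisfies \eqref{loc}. Let $f_1,\dots,f_r$ be orthonormal eigenvectors of $K$ with eigenvalues in $(0,1)$. In the irreducible representation given by $K'$, apply the products of distinct $\A^+(f_j)$ to the vacuum. This gives $2^r$ orthonormal vectors. As in the proof of Proposition~\ref{rank}, $\tau$ is a mixture of their states with positive weights. Hence $\F$ is the sum of $2^r$ copies of the irreducible representation. By Theorems~\ref{main} and \ref{dich} for $K'$, we get $m=2^r$ or $m=\infty$.
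\end{proof}

\begin{corollary}
Let $K$ and $K'$ be projections satisfying \eqref{loc}, with $K-K'$ Hilbert--Schmidt. If one of the corresponding point processes is rigid, then so is the other.
\end{corollary}

\begin{proof}
By \cite{PS}, the two representations of the CAR are unitarily equivalent. Hence so are their particle densities, and Theorem~\ref{main} applies.
\end{proof}

\begin{theorem}\label{cyc}
If $d(\mu)\ge2$, then $\mathfrak F\ne\F_0$. If $K$ is a projection, then $\mathfrak F=\F_0$ if and only if $\mu$ is rigid and tolerant.
\end{theorem}

\begin{proof}
Let $d(\mu)\ge2$. Then, for some $\Lambda$ and $k$, the integer $k$ is an interior point of $I_\Lambda(\zeta)$ on a set of $\zeta$ of positive measure. By \eqref{condlaw}, $\lambda(q=k)>0$. By Lemma~\ref{model} and Proposition~\ref{rank}, the multiplicity in $\mathcal N_\Lambda\cap\F_0$ is at least $2$ on a set of positive measure. So $\RR$ has no cyclic vector in $\F_0$.

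Now let $K$ be a projection. By Theorem~\ref{dich} and the above, we may assume that $\mu$ is rigid. Then $D_\Lambda(\zeta)$ is the projection onto a unit vector $\psi_\zeta$, and $|\psi_\zeta|^2\lambda$ is the conditional law \eqref{condlaw}. Lemma~\ref{model} identifies $\mathcal N_\Lambda\cap\F_0$ with the $L^2$-space of $\lambda\otimes\mu_{\Lambda^c}$ on the set
$$\{(\eta,\zeta)\mid q(\eta)\in I_\Lambda(\zeta)\}.$$
It identifies $\Omega$ with a function of modulus $|\psi_\zeta(\eta)|$. So $\mathcal N_\Lambda\cap\F_0=\mathfrak F$ if and only if this function is non-zero a.e.\ on the above set. This is the condition of Definition~\ref{tol} for $\Lambda$. It remains to note that the subspaces $\mathcal N_\Lambda\cap\F_0$ contain $\mathfrak F$ and, along any exhaustion, increase to a dense subspace of $\F_0$.
\end{proof}

\begin{remark}
Let us explain why $\mathfrak F=\F_0$ is the cyclicity hypothesis of current algebra. Let $X$ be $\R^n$ or an open ball, with Lebesgue measure, and let $X_2=\varnothing$. A diffeomorphism supported in an open ball $\Lambda\in\mathcal B_0(X)$ acts unitarily in $L^2(\Lambda)$. Its second quantization lies in $\M_\Lambda$. The representation of the current group acts in the subspace that these unitaries and $\RR$ generate from $\Omega$, and the hypothesis says that this subspace is $\mathfrak F$.

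This subspace is always $\F_0$. Indeed, an operator in $\mathcal G_\Lambda$ that commutes with $\RR_\Lambda$ is multiplication by a function. If it also commutes with the diffeomorphisms, the function depends only on $|\eta|$. This is because flows move distinct points independently, and the space of $j$-point subsets of $\Lambda$ is connected. By the bicommutant theorem, $\RR_\Lambda$ and the diffeomorphisms generate all elements of $\M_\Lambda$ that commute with $q$. Averaging over the group $e^{i\theta Q}$ shows that such elements, for all $\Lambda$, generate $\F_0$ from $\Omega$.
\end{remark}

\section{The particle density at positive temperature}\label{temp}

In this section, $X_2=\varnothing$, $\|K\|<1$, and $\ker K=\{0\}$. These conditions hold for the free Fermi gas at any positive temperature in any dimension. For that gas, $d(\mu)=\infty$ by Corollary~\ref{values}, and $\mathfrak F\ne\F_0$ by Theorem~\ref{cyc}. We now find the fibres explicitly and show that the whole multiplicity comes from $\M'$.

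Set $M:=K_1K_2^{-1}$. By \eqref{loc}, $P_\Lambda M$ is Hilbert--Schmidt for each $\Lambda\in\mathcal B_0(X)$. So there is a measurable family $\ell_x\in\HH$ such that $(Mg)(x)=(g,\ell_x)$ for each $g\in\HH$ and a.a.\ $x$. Let $\Pi_\gamma$ be the projection onto $\{\ell_x\mid x\in\gamma\}^\perp$.

\begin{theorem}
The fibre $\F(\gamma)$, with the action of the operators $B^\pm(g)$, is the irreducible quasi-free representation of the CAR with symbol $\Pi_\gamma$. The spectral type of $\rho$ is $\mu$, and $\RR'\cap\M=\RR$.
\end{theorem}

\begin{proof}
By \eqref{anc}, for all $\varphi,g\in\HH$,
\begin{equation}\label{rel}
\A^-(\varphi)\Omega=-b^-(M\varphi)\Omega,\qquad b^+(g)\Omega=\A^+(Mg)\Omega.
\end{equation}
Let $Y\in\mathcal B_0(X)$. The operators $b^\pm(g)$ commute with $V_Y$, and $M\chi_\Delta=\int_\Delta\ell_x\,\sigma(dx)$. So \eqref{comp} and the first identity in \eqref{rel} give, for a.a.\ $\zeta=\{x_1,\dots,x_n\}\in\Gamma_Y$,
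$$\Omega^Y(\zeta)=\pm\,b^-(\ell_{x_1})\dotsm b^-(\ell_{x_n})V_Y\Omega.$$
Next, $V_Y\A^+(\varphi)=\A^+(P_{Y^c}\varphi)V_Y$. Using the second identity in \eqref{rel}, we get
\begin{equation}\label{ann}
b^-(\ell_x)\Omega^Y(\zeta)=0,\qquad\|b^+(g)\Omega^Y(\zeta)\|\le\|P_{Y^c}Mg\|\,\|\Omega^Y(\zeta)\|
\end{equation}
for all $x\in\zeta$ and all $g\perp\ell_{x_1},\dots,\ell_{x_n}$.

Let $\mathfrak B$ be the separable $C^*$-algebra generated by the operators $B^\pm(g)$. Let $\omega^Y_\zeta$ be the state on $\mathfrak B$ given by the vector $\Omega^Y(\zeta)$. Since $\mathfrak B$ commutes with $\M_Y$,
$$\tau\big(aF(\rho)\big)=\int F(\zeta)\,\omega_\zeta^Y(a)\,\mu_Y(d\zeta),\quad a\in\mathfrak B,\ F(\rho)\in\RR_Y.$$
So $\omega^Y_{\gamma_Y}(a)$ is a bounded martingale as $Y$ runs through an exhaustion. By separability, for $\mu$-a.a.\ $\gamma$ these states converge pointwise to a state $\omega_\gamma$, and
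\begin{equation}\label{dis}
\tau\big(aF(\rho)\big)=\int F(\gamma)\,\omega_\gamma(a)\,\mu(d\gamma),\quad a\in\mathfrak B,\ F(\rho)\in\RR.
\end{equation}

Note that $B^\pm(g)B^\mp(g)=b^\pm(g)b^\mp(g)$. Hence \eqref{ann} gives $\omega_\gamma(B^+(g)B^-(g))=0$ for $g\in\ker\Pi_\gamma$, and $\omega_\gamma(B^-(g)B^+(g))=0$ for $g\in\Pi_\gamma\HH$. These conditions characterize the pure quasi-free state with symbol $\Pi_\gamma$. Let $\pi_\gamma$ be its irreducible representation and $\Omega_\gamma$ its vacuum.

The operators $K_1$ and $K_2$ have dense ranges, so $\Omega$ is cyclic for $\mathfrak B$. By \eqref{dis}, the map $aF(\rho)\Omega\mapsto F(\gamma)\pi_\gamma(a)\Omega_\gamma$ extends to a unitary operator from $\F$ onto the direct integral of the representations $\pi_\gamma$ over $\mu$. This proves the first two claims.

An operator from $\RR'\cap\M$ is decomposable and commutes with $\mathfrak B$. By irreducibility, its fibres are scalars, so it belongs to $\RR$.
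\end{proof}

\section{Totally positive projections}\label{tp}

From now on, $X\subset\R$ is an open interval and $X_2=\varnothing$. The Radon measure $\sigma$ is arbitrary, so lattices are included.

\begin{definition}
A finite-rank projection is a {\it Chebyshev projection\/} if its range has a real orthonormal basis $\psi_1,\dots,\psi_N$ such that $\det[\psi_i(x_j)]\ge0$ for a.a.\ $x_1<\dots<x_N$. A projection is {\it totally positive\/} if it is the strong limit of a sequence of Chebyshev projections.
\end{definition}

Orthogonal polynomial ensembles give Chebyshev projections. So do the first $N$ eigenfunctions of a regular Sturm--Liouville problem, or of a finite Jacobi matrix with negative off-diagonal entries \cite{GK}.

More generally, let $h$ be a Sturm--Liouville operator or such a Jacobi matrix of infinite size. Assume that $h$ is essentially self-adjoint on compactly supported functions, and that $0$ is not an eigenvalue. The Dirichlet truncations of $h$, extended by the identity, converge to $h$ in the strong resolvent sense. By \cite[Theorems~VIII.24, VIII.25]{RS}, the Fermi projection $\chi_{(-\infty,0)}(h)$ is then totally positive. The sine, Airy and gamma kernels are of this type, up to a change of signs; see \cite{O2} for the last one.

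\begin{theorem}\label{rigid}
Let $K$ be a totally positive projection satisfying \eqref{loc}. Then $\mu$ is rigid, and the spectrum of the particle density is simple.
\end{theorem}

Consider the symmetric measure $c(dx\,dy):=|K(x,y)|^2\sigma(dx)\sigma(dy)$ on $X^2$. Thus,
$$c(\Delta\times\Delta')=\|P_\Delta KP_{\Delta'}\|_2^2,\qquad c(\Delta\times X)=\Tr(P_\Delta KP_\Delta),$$
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Set $\nabla f(x,y):=f(x)-f(y)$. For a bounded real function $f$ with compact support, the first two correlation functions of $\mu$ give
\begin{equation}\label{var}
\operatorname{Var}_\mu\sum_{x\in\gamma}f(x)=\frac12\,\|\nabla f\|^2_{L^2(c)}.
\end{equation}
We write $\Delta<\Delta'$ if $x<x'$ for all $x\in\Delta$ and $x'\in\Delta'$. Total positivity enters only through the next proposition, which we prove in Section~\ref{last}.

\begin{proposition}\label{cross}
Let $K$ be totally positive. For any Borel sets $\Delta_1,\dots,\Delta_4$ with $\Delta_i<\Delta_j$ for $i<j$,
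\begin{equation}\label{crosseq}
e^{-4c(\Delta_1\times\Delta_3)}+e^{-4c(\Delta_2\times\Delta_4)}\ge1.
\end{equation}
In particular, at least one of the numbers $c(\Delta_1\times\Delta_3)$, $c(\Delta_2\times\Delta_4)$ is at most $1/4$.
\end{proposition}

\begin{lemma}\label{cap}
For each compact interval $\Lambda\subset X$, there is a compactly supported function $0\le f\le1$ such that $f=1$ on $\Lambda$ and $\|\nabla f\|_{L^2(c)}\le45$.
\end{lemma}

\begin{proof}
{\it Step 1.} Choose a compact interval $\Lambda'\supset\Lambda$ with $c(\Lambda\times(X\setminus\Lambda'))\le1$. In $L^2(c)$, take the closed convex hull of the functions $\nabla\chi_U$, where $U$ is an interval with $\Lambda\subset U\subset\Lambda'$. Let $j$ be its element of least norm. It suffices to show that $\|j\|\le44$.

The function $j$ is antisymmetric. By minimality, for each such $U$,
\begin{equation}\label{min}
\|j\|^2\le(j,\nabla\chi_U)\le2\int_{U\times U^c}|j|\,dc.
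\end{equation}
We will find $U$ for which the last integral is at most $22\|j\|$. Define a finite measure on $X$ by $e(\Delta):=\int_{\Delta\times X}j^2\,dc$.

{\it Step 2.} We enlarge an inner interval $U$ and an outer set $O$, starting from $U=\Lambda$ and $O=X\setminus\Lambda'$. The {\it cost\/} is $\int_{U\times O}|j|\,dc$. Initially, it is at most $\|j\|$. Let $O_-$ and $O_+$ be the parts of $O$ to the left and to the right of $U$, and let $W$ be the gap between $O_-$ and $U$.

A {\it move\/} starts by cutting $W$ into two intervals $W'<W''$. If $c(W'\times U)\le1/4$, we add $W'$ to $O$. Otherwise, we apply Proposition~\ref{cross} to the quadruples $(O_-,W',W'',U)$ and $(W',W'',U,O_+)$. This gives $c(W''\times O)\le1/2$, and we add $W''$ to $U$.

In both cases, the other piece becomes the new gap. The pairs added to $U\times O$ have one coordinate in $W$ and total $c$-measure at most $1$. By the Cauchy--Schwarz inequality, the cost grows by at most $e(W)^{1/2}$.

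{\it Step 3.} If $e(W)>0$, let $x\in W$ be a median of $e$ on $W$. We cut immediately before $x$, and, if $x$ remains in the gap, immediately after $x$. The new gap either has $e$-measure at most $e(W)/2$, or equals $\{x\}$. In the second case, we add $x$ to $U$. Since $c(\{x\}\times X)\le1$, this also costs at most $e(W)^{1/2}$.

Thus, at a cost of at most $3e(W)^{1/2}$, we close the gap or halve its $e$-measure. We repeat this procedure. The intersection of all the gaps has $e$-measure zero, and we add it to $U$ at no cost. Then we close the right gap in the same way. At the end, $O=U^c$, and the cost is at most
$$\Big(1+6\sum_{k=0}^\infty2^{-k/2}\Big)\|j\|\le22\|j\|.$$
By \eqref{min}, $\|j\|\le44$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Fix $\Lambda\in\mathcal B_0(X)$. Take an exhaustion by compact intervals containing $\Lambda$, and let $f_k$ be the corresponding functions from Lemma~\ref{cap}. The functions $\nabla f_k$ are bounded in $L^2(c)$ and tend to zero pointwise, hence weakly. By Mazur's lemma, there are finite convex combinations $g_k$ of the functions $f_i$ with $\|\nabla g_k\|_{L^2(c)}\to0$.

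We conclude as in \cite{GP}. Since $g_k=1$ on $\Lambda$, formula \eqref{var} gives
$$|\gamma_\Lambda|=\lim_{k\to\infty}\bigg(\mathbb E_\mu\sum_{x\in\gamma}g_k(x)-\sum_{x\in\gamma\setminus\Lambda}g_k(x)\bigg)\quad\text{in }L^2(\mu).$$
So $|\gamma_\Lambda|$ is a.s.\ a function of $\gamma_{\Lambda^c}$, and $\mu$ is rigid. By Theorem~\ref{main}, the spectrum is simple.
\end{proof}

\section{Proof of Proposition~\ref{cross}}\label{last}

The Hilbert--Schmidt norm is lower semicontinuous under strong convergence. So we may assume that $K$ is a Chebyshev projection, with basis $\psi_1,\dots,\psi_N$. Inequality \eqref{crosseq} is trivial if one of the sets is empty, and it becomes stronger when the sets grow. So we may assume that $\Delta_1,\dots,\Delta_4$ are consecutive intervals that partition $X$. Let $G_l$ be the Gram matrix of $\psi_1,\dots,\psi_N$ in $L^2(\Delta_l,\sigma)$. Then $G_1+\dots+G_4=\mathbf 1$.

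The integrals below are modelled on the replica computation of the second R\'enyi entropy of two intervals, cf.\ \cite{FC}.

\vspace{2mm}

{\it Step 1.} Let $y\subset\Delta_1\cup\Delta_3$ and $z\subset\Delta_2\cup\Delta_4$ be finite configurations. Set $\alpha(y):=|y\cap\Delta_3|$ and $\beta(z):=|z\cap\Delta_2|$. If $|y|+|z|=N$, let $\Phi(y,z):=\det[\psi_i(x_j)]$, where we list first the points of $y$ and then those of $z$, each in increasing order. Otherwise, let $\Phi(y,z):=0$. By the Chebyshev property,
\begin{equation}\label{sign}
(-1)^{\alpha(y)\beta(z)}\Phi(y,z)\ge0.
\end{equation}
For $s,t\in\{1,-1\}$, define
$$Z(s,t):=\int\Phi(y,z)\Phi(y',z)\Phi(y',z')\Phi(y,z')\,s^{\alpha(y)+\alpha(y')}\,t^{\beta(z)+\beta(z')}\,d\lambda^{\otimes4}.$$
Here $\lambda$ is defined on finite configurations as before. The integral converges absolutely, since $\Phi$ is a Hilbert--Schmidt kernel.

By \eqref{sign}, the product of the four determinants is $\le0$ if both $\alpha(y)+\alpha(y')$ and $\beta(z)+\beta(z')$ are odd, and it is $\ge0$ otherwise. Splitting the integral according to these two parities, we get
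$$Z(s,t)=w_{00}+s\,w_{10}+t\,w_{01}-st\,w_{11}\quad\text{with all }w_{ij}\ge0.$$
Therefore,
\begin{equation}\label{four}
Z(1,1)+Z(-1,-1)\le Z(-1,1)+Z(1,-1).
\end{equation}

{\it Step 2.} Set $S:=G_1+sG_3$ and $T:=G_4+tG_2$. We claim that
\begin{equation}\label{Z}
Z(s,t)=\det(T+iS)\det(T-iS)=|\det(T+iS)|^2.
\end{equation}
For $I\subset\{1,\dots,N\}$, let $\psi_I$ be the Slater determinant of the functions $\psi_i$ with $i\in I$. Let $\varepsilon_I$ be the sign of the shuffle $(I,I^c)$. The Laplace expansion reads
$$\Phi(y,z)=\sum_I\varepsilon_I\,\psi_I(y)\,\psi_{I^c}(z).$$
By Andr\'eief's identity, integration in $y,y'$ produces minors of $S$, and integration in $z,z'$ produces minors of $T$. Hence
$$Z(s,t)=\sum\varepsilon_{I_1}\varepsilon_{I_2}\varepsilon_{I_3}\varepsilon_{I_4}\det T_{I_1^c,I_2^c}\,\det S_{I_2,I_3}\,\det T_{I_3^c,I_4^c}\,\det S_{I_4,I_1},$$
where the sum is over quadruples of sets of equal size.

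The right-hand side is a polynomial in the symmetric matrices $S$ and $T$, so we may evaluate it for invertible $T$. Jacobi's formula gives
$$\varepsilon_I\varepsilon_{I'}\det T_{I^c,I'^c}=\det T\,\det(T^{-1})_{I,I'}.$$
By the Cauchy--Binet formula, the sum equals $(\det T)^2\det\big(\mathbf 1+(T^{-1}S)^2\big)$. This is \eqref{Z}. In particular, $Z(-1,-1)\ge0$.

\vspace{2mm}

{\it Step 3.} Let $t=1$, so that $T=\mathbf 1-G_1-G_3$. Consider the finite-dimensional space $\mathcal V:=P_{\Delta_1}K\HH\oplus P_{\Delta_3}K\HH$. Let $u:\mathbb C^N\to\mathcal V$ map the $i$-th basis vector to $P_{\Delta_1\cup\Delta_3}\psi_i$. In $\mathcal V$, define
$$H:=uu^*=P_{\Delta_1\cup\Delta_3}KP_{\Delta_1\cup\Delta_3},\qquad J:=P_{\Delta_1}+sP_{\Delta_3},\qquad H':=JHJ.$$
Then $T\pm iS=\mathbf 1-u^*(\mathbf 1\mp iJ)u$, so $\det(T\pm iS)=\det(\mathbf 1-H\pm iJH)$.

Suppose that $\mathbf 1-H$ is invertible, and let $L:=H(\mathbf 1-H)^{-1}$. The product of the two determinants is $\det(\mathbf 1-H)^2\det(\mathbf 1+JLJL)$. Since $\det(\mathbf 1-H)=\det(\mathbf 1-H')$, we obtain
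\begin{equation}\label{ZH}
Z(s,1)=\det\big((\mathbf 1-H')(\mathbf 1-H)+H'H\big).
\end{equation}
In the general case, we replace $H$ with $\theta H$ in the determinants and let $\theta\uparrow1$.

\vspace{2mm}

{\it Step 4.} Let $(v_i)$ be an orthonormal basis of eigenvectors of $H$, with eigenvalues $h_i\in[0,1]$. Write
$$(1-h_i,\,h_i)=r_i(\cos\theta_i,\,\sin\theta_i),\qquad0<r_i\le1.$$
We compute \eqref{ZH} in the pair of orthonormal bases $(v_i)$ and $(Jv_j)$:
$$Z(s,1)=\Big(\prod_ir_i^2\Big)\,\Big|\det\big[(v_i,Jv_j)\cos(\theta_i-\theta_j)\big]\Big|.$$
For $s=1$, this gives $Z(1,1)=\prod_ir_i^2>0$.

Let $s=-1$ and $p_{ij}:=|(v_i,Jv_j)|^2$, so that $\sum_jp_{ij}=1$. Note that $r_ir_j\sin(\theta_i-\theta_j)=h_i-h_j$. By Hadamard's inequality,
$$\frac{Z(-1,1)}{Z(1,1)}\le\prod_i\Big(1-\sum_jp_{ij}\sin^2(\theta_i-\theta_j)\Big)^{1/2}\le\exp\Big(-\frac12\sum_{i,j}p_{ij}(h_i-h_j)^2\Big).$$
The last sum equals $\|H-H'\|_2^2=8\,c(\Delta_1\times\Delta_3)$. Hence
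$$Z(-1,1)\le e^{-4c(\Delta_1\times\Delta_3)}Z(1,1).$$
The right-hand side of \eqref{Z} is symmetric in the real matrices $S$ and $T$. So the same argument gives
$$Z(1,-1)\le e^{-4c(\Delta_2\times\Delta_4)}Z(1,1).$$
We substitute these two bounds and $Z(-1,-1)\ge0$ into \eqref{four} and divide by $Z(1,1)$. This gives \eqref{crosseq}.\qed

\begin{thebibliography}{99}

\bibitem{AL} M.G.A. Alshehri, E. Lytvynov, Particle-hole transformation in the continuum and determinantal point processes, arXiv:2208.10900.

\bibitem{AW} H. Araki, W. Wyss, Representations of canonical anticommutation relations, Helv. Phys. Acta 37 (1964).

\bibitem{BR} O. Bratteli, D.W. Robinson, Operator Algebras and Quantum Statistical Mechanics 2, 2nd ed., Springer, 1997.

\bibitem{Br} S. Bravyi, Lagrangian representation for fermionic linear optics, Quantum Inf. Comput. 5 (2005).

\bibitem{B1} A.I. Bufetov, Rigidity of determinantal point processes with the Airy, the Bessel and the Gamma kernel, arXiv:1506.07581.

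\bibitem{B2} A.I. Bufetov, Conditional measures of determinantal point processes, Funct. Anal. Appl. 54 (2020).

\bibitem{BQ} A.I. Bufetov, Y. Qiu, $J$-Hermitian determinantal point processes: balanced rigidity and balanced Palm equivalence, arXiv:1512.07553.

\bibitem{BQS} A.I. Bufetov, Y. Qiu, A. Shamov, Kernels of conditional determinantal measures and the Lyons--Peres completeness conjecture, J. Eur. Math. Soc. 23 (2021), arXiv:1612.06751.

\bibitem{BS} A.I. Bufetov, T. Shirai, Quasi-symmetries and rigidity for determinantal point processes associated with de Branges spaces, arXiv:1606.01564.

\bibitem{D} J. Dixmier, Von Neumann Algebras, North-Holland, 1981.

\bibitem{FC} M. Fagotti, P. Calabrese, Entanglement entropy of two disjoint blocks in XY chains, J. Stat. Mech. (2010), P04016.

\bibitem{FF} K.-H. Fichtner, W. Freudenberg, Point processes and the position distribution of infinite boson systems, J. Stat. Phys. 47 (1987).

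\bibitem{GK} F.R. Gantmacher, M.G. Krein, Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems, AMS Chelsea, 2002.

\bibitem{G} S. Ghosh, Determinantal processes and completeness of random exponentials: the critical case, Probab. Theory Related Fields 163 (2015).

\bibitem{GKr} S. Ghosh, M. Krishnapur, Rigidity hierarchy in random point fields: random polynomials and determinantal processes, Comm. Math. Phys. 388 (2021).

\bibitem{GP} S. Ghosh, Y. Peres, Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues, Duke Math. J. 166 (2017).

\bibitem{HS} A.E. Holroyd, T. Soo, Insertion and deletion tolerance of point processes, Electron. J. Probab. 18 (2013).

\bibitem{HKPV} J.B. Hough, M. Krishnapur, Y. Peres, B. Vir\'ag, Determinantal processes and independence, Probab. Surv. 3 (2006).

\bibitem{L} E. Lytvynov, Fermion and boson random point processes as particle distributions of infinite free Fermi and Bose gases of finite density, Rev. Math. Phys. 14 (2002), arXiv:math-ph/0112006.

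\bibitem{LM} E. Lytvynov, L. Mei, On the correlation measure of a family of commuting Hermitian operators with applications to particle densities of the quasi-free representations of the CAR and CCR, J. Funct. Anal. 245 (2007).

\bibitem{M} R. Menikoff, Generating functionals determining representations of a nonrelativistic local current algebra in the $N/V$ limit, J. Math. Phys. 15 (1974).

\bibitem{O2} G. Olshanski, Difference operators and determinantal point processes, arXiv:0810.3751.

\bibitem{O} G. Olshanski, Determinantal point processes and fermion quasifree states, Comm. Math. Phys. 378 (2020), arXiv:2002.10723.

\bibitem{PV} Y. Peres, B. Vir\'ag, Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process, Acta Math. 194 (2005).

\bibitem{PS} R.T. Powers, E. St{\o}rmer, Free states of the canonical anticommutation relations, Comm. Math. Phys. 16 (1970).

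\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics I: Functional Analysis, Academic Press, 1980.

\end{thebibliography}

\end{document}
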